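\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Supersaturation Problem in Sparse Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h_F(G,q)$ be the least number of copies of $F$ in a subgraph of $G$ that has $q$ more edges than a largest $F$-free one. For $G=K_n$ this is the classical supersaturation function. We determine its asymptotic value when $F$ is colour-critical and $G$ is a sufficiently dense random graph $G(n,p)$: for $1\le q=o(n^2p)$ it equals $(1+o(1))p^{e(F)}h_F(K_n,q/p)$. If $F$ is strictly 2-balanced, for example a clique or an odd cycle, then this holds for every $q$, and for every $p$ of larger order than the threshold at which the largest $F$-free subgraphs become maximum cuts. The main tool is a container theorem for the nearly maximum cuts of a random graph.
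\end{abstract}

\maketitle

\section{Introduction}

For graphs $F$ and $G$, let $\ex(G,F)$ be the largest number of edges in an $F$-free subgraph of $G$, and let $\#F(G)$ be the number of copies of $F$ in $G$. The \emph{supersaturation function} of $F$ in $G$ is
$$h_F(G,q)=\min\{\#F(H): H\subseteq G,\ e(H)=\ex(G,F)+q\}.$$
We write $h_F(n,q)$ for $h_F(K_n,q)$.

Rademacher proved that $h_{K_3}(n,1)=\lfloor n/2\rfloor$. Following work of Erd\H os \cite{Er}, Lov\'asz and Simonovits \cite{LS} solved the problem for cliques when $q=o(n^2)$. The asymptotics for larger $q$ are due to Razborov \cite{Ra}, Nikiforov \cite{Ni} and Reiher \cite{Re}. A graph $F$ is \emph{colour-critical} if $\chi(F)\ge3$ and deleting some edge lowers $\chi(F)$. For these graphs Mubayi \cite{Mu} found the asymptotics of $h_F(n,q)$ for $q=o(n)$, and Pikhurko and Yilma \cite{PY} for $q=o(n^2)$. Kang, Makai and Pikhurko \cite{KMP} treated the same range for a graph that is not colour-critical, the \emph{bowtie} formed by two triangles with one common vertex.

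The corresponding Tur\'an problem in the random graph $G\sim G(n,p)$ goes back to Babai, Simonovits and Spencer \cite{BSS}. Let $\chi(F)=r+1$ and let $b(G)$ be the size of a maximum $r$-cut of $G$. Conlon and Gowers \cite{CG} and Schacht \cite{Sch} determined when $\ex(G,F)=(1+o(1))b(G)$. After progress by Brightwell, Panagiotou and Steger \cite{BPS}, DeMarco and Kahn \cite{DK1,DK2} found the threshold for exact equality when $F$ is a clique. Hoshen and Samotij \cite{HS} extended this to strictly 2-balanced colour-critical graphs, with a constant that Hoshen, Samotij and Zhukovskii \cite{HSZ} showed to be sharp.

Less is known about counting. Conlon, Gowers, Samotij and Schacht \cite{CGSS} transferred the clique density theorem to $G(n,p)$. Their error term is a small fraction of all copies of $F$ in $G$, so their result determines $h_F(G,q)$ only for $q=\Omega(n^2p)$. We know of no earlier result that gives even the order of magnitude for $1\le q=o(n^2p)$, which is the range of the theorems of Rademacher, Erd\H os, Lov\'asz--Simonovits, Mubayi and Pikhurko--Yilma.

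In this paper we settle that range asymptotically for all colour-critical graphs. As a consequence we also obtain a random version of the bowtie formula of \cite{KMP} for $q\gg n$.

\section{Main results}

From now on $F$ is a colour-critical graph with $f$ vertices, $\ell$ edges and $\chi(F)=r+1$. We put $\theta=1-1/r$ and $G\sim G(n,p)$, where $p=p(n)\in(0,1]$. An event holds \emph{whp} if its probability tends to 1 as $n\to\infty$. Let
$$\Lambda=\min\{n^{v(J)-2}p^{e(J)-1}: J\subseteq F,\ e(J)\ge2\}.$$
Recall that $F$ is \emph{strictly 2-balanced} if among these subgraphs $(e(J)-1)/(v(J)-2)$ is maximised only by $J=F$. We extend $h_F(n,\cdot)$ to real arguments by linear interpolation, keeping it constant beyond the largest possible $q$.

\begin{theorem}\label{thm:transfer}
For every $\eps>0$ there are $C,\delta>0$ such that if $\Lambda\ge C\log n$, then whp
$$h_F(G,q)=(1\pm\eps)\,p^{\ell}\,h_F(n,q/p)$$
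for all integers $1\le q\le\delta n^2p$. If $F$ is strictly 2-balanced, then whp this holds for all $1\le q\le e(G)-\ex(G,F)$.
\end{theorem}

For strictly 2-balanced $F$ and large $n$ the hypothesis reads $n^{f-2}p^{\ell-1}\ge C\log n$. Up to the value of $C$, this is the threshold for all largest $F$-free subgraphs of $G$ to be $r$-partite \cite{HS,HSZ}.

We derive Theorem~\ref{thm:transfer} from a formula whose ingredients come from the dense case \cite{PY}. An \emph{edge pattern of colour $i$} is a triple $(u,w,\chi)$, where $\chi:V(F)\to[r]$ has $uw$ as its only monochromatic edge and $\chi(u)=\chi(w)=i$. A \emph{vertex pattern} is a pair $(w,\chi)$, where $\chi$ is a proper $r$-colouring of $F-w$. Let $\alpha>0$ be $r^{2-f}/\aut(F)$ times the number of edge patterns of colour 1. For $\xi\in\mathbb R^r$ put
$$P(\xi)=\frac1{\aut(F)}\sum_{(w,\chi)}r^{d_F(w)+1-f}\prod_{u\in N_F(w)}\xi_{\chi(u)},\qquad g(\xi)=\sum_{i=1}^r\xi_i-\theta,$$
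where the first sum is over all vertex patterns.

Informally, an edge added to a maximum cut of $G$ creates $\alpha n^{f-2}p^{\ell-1}$ copies of $F$. Giving one vertex $\xi_inp$ neighbours in the $i$th part, for each $i$, gains $g(\xi)np$ edges and creates $P(\xi)n^{f-1}p^\ell$ copies. The best combination of these operations is described by
$$\psi(z)=\inf\Big\{\alpha y+\sum_{j=1}^tP(\xi^j):\ y\ge0,\ t\ge0,\ \xi^1,\dots,\xi^t\in[0,1/r]^r,\ y+\sum_{j=1}^tg(\xi^j)\ge z\Big\}.$$

\begin{theorem}\label{thm:formula}
For every $\eps>0$ there are $C,\delta>0$ such that if $\Lambda\ge C\log n$, then whp $\ex(G,F)=b(G)$ and
$$h_F(G,q)=(1\pm\eps)\,\psi\Big(\frac q{np}\Big)\,n^{f-1}p^\ell\qquad\text{for all integers }1\le q\le\delta n^2p.$$
\end{theorem}

\begin{corollary}\label{cor}
Let $\Lambda/\log n\to\infty$ and $1\le q=q(n)=o(n^2p)$. The following hold whp.
\begin{enumerate}[(a)]
\item If $F=K_{r+1}$, then $h_F(G,q)=(1+o(1))\,q\,(n/r)^{r-1}p^{\ell-1}$.
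\item If $q$ is fixed, then every graph attaining $h_F(G,q)$ consists of a maximum $r$-cut of $G$ and $q$ further edges.
\item Let $B$ be the bowtie. If $np^2/\log n\to\infty$ and $q/n\to\infty$, then $h_B(G,q)=(9/8+o(1))\,q^2np^4$.
\end{enumerate}
\end{corollary}

In part (c) we take $F=K_3$, so that $\Lambda=np^2$.

Our last result concerns cuts alone. A \emph{colouring} is any map $\pi:[n]\to[r]$, and we denote its classes by $V_1,\dots,V_r$. It \emph{cuts} the pairs whose ends have different colours. Let $\cut_G(\pi)$ be the number of edges of $G$ that it cuts. Its \emph{deficit} is $\df(\pi)=b(G)-\cut_G(\pi)$.

\begin{theorem}\label{thm:containers}
Fix $r\ge2$ and $a>0$. Let $n^{a-1}\le p\le1-1/\log n$ and $K=(np)^{1/5}$. Whp the following holds for every $D\ge1$. There is a family of at most $n^{r+32D/K}$ partial colourings, each leaving at most $9r^2n/K$ vertices uncoloured, such that every colouring of deficit at most $D$ extends one of them.
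\end{theorem}

We call these partial colourings \emph{containers}. For $p$ bounded away from 1, it was proved in \cite{HSZ} that a single container with $o(n)$ uncoloured vertices suffices, up to permuting colours, when $D\ll\sqrt{np}$, and that this fails when $D\gg\sqrt{np}$. Theorem~\ref{thm:containers} covers all deficits at the price of $n^re^{o(D)}$ containers.

\subsection*{Proof outline of Theorems~\ref{thm:transfer} and \ref{thm:formula}}
Let $H\subseteq G$ have $b(G)+q$ edges and few copies of $F$. Take a maximum $r$-cut $\pi$ of $H$, and let $k$ be the number of edges of $H$ inside its classes. Known stability results show that $k$ is small compared with $n^2p$. Moreover, $\pi$ has deficit at most $k$ in $G$, and $H$ misses at most $k$ of the edges of $G$ that $\pi$ cuts.

We want to show that almost all inner edges and vertices of large inner degree create the predicted number of copies. For a fixed $\pi$ this follows from Janson's inequality. However, $\pi$ depends on $G$, and when $k$ is small the statement is false for some colourings. So the bound on the deficit has to be used. Containers allow this, because the containers of one graph also serve all graphs that differ from it in few edges. We can therefore plant a small random sample of copies and treat the containers as independent of that sample (Lemma~\ref{lem:count}).

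The division into small and large inner degrees and the use of Vizing's theorem follow \cite{DK2,HS}. Theorem~\ref{thm:containers} and Lemma~\ref{lem:count} replace the correlation and switching arguments of those papers. Theorem~\ref{thm:transfer} is obtained by comparing Theorem~\ref{thm:formula} with its own case $p=1$.

\subsection*{Organisation of the paper}
We prove Theorem~\ref{thm:containers} in Section~\ref{sec:containers}. In Section~\ref{sec:main} we state three lemmas on cuts of small deficit and deduce the remaining results from them. These lemmas are proved in Section~\ref{sec:tech}, and Section~\ref{sec:remarks} discusses what is left open.

\section{Containers for Large Cuts: proof of Theorem~\ref{thm:containers}}\label{sec:containers}

We identify graphs on $[n]$ with their edge sets. Let $\mathbf A$ be the adjacency matrix of $G$ and let $\lambda$ be the operator norm of $\mathbf A-\E\mathbf A$. For $np\ge\log n$, the matrix Bernstein inequality \cite{Tr} gives
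\begin{equation}\label{eq:lambda}
\E\lambda=O(\sqrt{np\log n}).
\end{equation}
If $E$ is the set of pairs inside the parts of any partition of $[n]$, then summing over the parts gives
\begin{equation}\label{eq:disc}
\big||E\cap G|-p|E|\big|\le\lambda n/2.
\end{equation}
Hence, for $p\ge n^{a-1}$, whp every colouring satisfies
\begin{equation}\label{eq:cut}
\cut_G(\pi)=\frac p2\Big(\theta n^2-\sum_{i=1}^r(|V_i|-n/r)^2\Big)+o(n^2p).
\end{equation}

Call a colouring \emph{balanced} if all its classes have size $(1\pm0.1)n/r$. Given a real function $\phi$ on balanced colourings, the \emph{value} of $\pi$ is $\cut_G(\pi)+\phi(\pi)$. A pair is \emph{undecided} if, among the balanced colourings whose value is within $K$ of the maximum, some cut it and some do not. The next lemma adapts the rigidity argument of \cite[Section~2]{HSZ}. What matters for us is that the argument tolerates an arbitrary $\phi$.

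\begin{lemma}\label{lem:rigid}
Under the assumptions of Theorem~\ref{thm:containers}, the expected number of undecided pairs is $O(n^2K\log^2n/\sqrt{np})$, uniformly over all functions $\phi$ that do not depend on $G$.
\end{lemma}

\begin{proof}
After perturbing $\phi$ slightly and replacing the tolerance $K$ by $K+1$, we may assume that no two values of $\phi$ differ by an integer. Then the optimal colouring is always unique.

For a pair $e$, let $\gap_e(G)$ be the largest value of a balanced colouring that does not cut $e$, minus the largest value of one that does. Thus $\gap_e(G+e)=\gap_e(G-e)-1$. For $d\ge0$ let $E_d=\{e:\gap_e(G)>d\}$. These are the pairs that are monochromatic in all balanced colourings within $d$ of the optimum. So $E_d$ is the set of pairs inside the parts of a partition. Conditioning on $G-e$ for each $e$ and using \eqref{eq:disc}, we get
$$p(1-p)\sum_e\Pr\big(d<\gap_e(G-e)\le d+1\big)=\E\big(p|E_d|-|E_d\cap G|\big)\le\frac n2\,\E\lambda.$$
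Let $Z=|E_0\setminus E_{K+1}|$. Every pair counted by $Z$ has $0<\gap_e(G-e)\le K+2$. Summing over $d=0,\dots,\lceil K\rceil+1$ gives $\E Z=O(n^2K\log^2n/\sqrt{np})$.

It remains to show that there are $O(Z)$ undecided pairs. We may assume that $Z\le n^2/(30r^2)$. Let $V_1,\dots,V_r$ be the classes of the optimal colouring, and let $S_i\subseteq V_i$ be a largest part of $E_{K+1}$ inside $V_i$. Every vertex of $V_i$ lies in at least $|V_i\setminus S_i|$ pairs counted by $Z$. Hence
$$\sum_i|V_i\setminus S_i|\le 3rZ/n\le0.1n/r.$$
No two of the sets $S_i$ fit into one class of a balanced colouring. So every undecided pair meets some $V_i\setminus S_i$, and there are at most $3rZ$ such pairs.
\end{proof}

As in other container arguments \cite{BMS,ST}, we shall describe a colouring by a short fingerprint. Its length is controlled by a Rademacher average.

\begin{proof}[Proof of Theorem~\ref{thm:containers}]
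Let $e_1,e_2,\dots$ be uniformly random pairs and $\sigma_1,\sigma_2,\dots$ uniformly random signs, independent of each other and of $G$. Put
$$\phi_t(\pi)=K\sum_{i=1}^t\sigma_i\mathbf 1[\pi\text{ cuts }e_i],\qquad W_t=\max_{\pi\text{ balanced}}\big(\cut_G(\pi)+\phi_t(\pi)\big).$$
We always have $W_{t+1}-W_t\le K$. If $e_{t+1}$ is not undecided with respect to $\phi_t$, then this difference is $K\sigma_{t+1}$ or $0$, according to whether the optimal colourings cut $e_{t+1}$. In both cases its mean over $\sigma_{t+1}$ is zero. By Lemma~\ref{lem:rigid},
$$\E(W_{t+1}-W_t)=O(K^2\log^2n/\sqrt{np})=o(1/\log n).$$
The variable $\E(W_T\mid G)-W_0$ is non-negative. By Markov's inequality, whp it is at most $T$ for every power of two $T\le2Kn$. Fix a graph $G$ that has this property and satisfies \eqref{eq:cut}. From here on, expectations refer only to the pairs and signs.

If $D\ge Kn$, we take all $r^n$ colourings as containers. Otherwise let $T$ be a power of two with $D\le T<2D$, and let $\cA_0$ be the set of colourings of deficit at most $D$. By \eqref{eq:cut} they are all balanced, and $W_0=b(G)$. For non-empty $\cA\subseteq\cA_0$ define
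$$R_t(\cA)=\E\max_{\pi\in\cA}\phi_t(\pi),\qquad R(\cA)=\frac1T\sum_{t=0}^{T-1}R_t(\cA).$$
Even conditionally on $e_{t+1}$, adding the next term does not decrease the expected maximum, because $\sigma_{t+1}$ has mean zero. Also $\phi_T(\pi)\le W_T-W_0+D$ for $\pi\in\cA_0$. Therefore
\begin{equation}\label{eq:R}
0\le R(\cA)\le R_T(\cA)\le2T.
\end{equation}

A pair $e$ splits $\cA$ into two \emph{sides}: the set $\cA_e^1$ of colourings that cut $e$, and the set $\cA_e^0$ of those that do not. A side $\cA'$ is \emph{heavy} if it is non-empty and $R(\cA')\ge R(\cA)-K/4$. Call $e$ \emph{ambiguous} for $\cA$ if both sides are heavy.

Condition on $e_{t+1}=e$, where $e$ is ambiguous. Maximise only over $\cA_e^1$ if $\sigma_{t+1}=1$, and only over $\cA_e^0$ otherwise. This shows that the expected maximum increases by at least
$$\frac K2+\frac{R_t(\cA_e^1)+R_t(\cA_e^0)}2-R_t(\cA).$$
The average of this quantity over $0\le t<T$ is at least $K/4$. So if a proportion $\rho$ of all pairs is ambiguous, then $R_T(\cA)\ge\rho TK/4$. By \eqref{eq:R}, every $\cA$ has at most $4n^2/K$ ambiguous pairs.

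Now take $\pi\in\cA_0$ and start with $\cA=\cA_0$. As long as there is a pair for which the side containing $\pi$ is not heavy, replace $\cA$ by that side. By \eqref{eq:R} this stops after at most $8T/K<16D/K$ steps. Each step is specified by a pair and one bit. Hence, as $\pi$ varies, at most $n^{32D/K}$ final families occur.

The final family $\cA$ determines whether $\pi$ cuts any given unambiguous pair, since $\pi$ lies in its unique heavy side. As $\pi$ is balanced, each class $V_i$ contains a vertex $v_i$ that lies in at most $9rn/K$ ambiguous pairs. Thus $\cA$ and $(v_1,\dots,v_r)$ determine the colours of all but at most $9r^2n/K$ vertices. This partial colouring is the container of $\pi$, and there are at most $n^{r+32D/K}$ possibilities for it.
\end{proof}

\section{Proof of Theorems~\ref{thm:transfer} and \ref{thm:formula}}\label{sec:main}

It suffices to prove both theorems with relative error $O(\eps)$. Implicit constants depend only on $F$ unless indicated otherwise. Choose
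$$\eps\gg\eta\gg\gamma\gg\beta\gg\delta\gg1/C,$$
each sufficiently small in terms of $F$ and the preceding ones. Let $n$ be large, put $L=C\log n$, and assume that $\Lambda\ge L$. Every $J\subseteq F$ with at least one edge then satisfies
\begin{equation}\label{eq:sub}
n^{v(J)}p^{e(J)}\ge n^2p,\qquad\text{and}\qquad n^{v(J)}p^{e(J)}\ge Ln^2p\quad\text{if }v(J)\ge3.
\end{equation}
Since $F$ contains a cycle, $np\ge n^{1/f}$.

By Chernoff's inequality and \eqref{eq:lambda}, whp $G$ satisfies \eqref{eq:cut} and the following, and we assume that it does.
\begin{enumerate}[(G1)]
\item All degrees are $(1+o(1))np$ and all codegrees are at most $2np^2+3\log n$.
\item If $|X|\le\gamma n/2$, then $2e(G[X])\le p|X|^2+\lambda|X|\le\gamma|X|np$.
\item For every $X$ we have $\sum_{x,x'\in X}|N_G(x)\cap N_G(x')|=\|\mathbf A\mathbf 1_X\|^2\le2|X|^2np^2+|X|np\log^2n$.
\end{enumerate}

We use two known results. The first part below combines the sparse removal lemma \cite[Theorem~1.9]{CGSS} with the sparse stability theorem \cite{CG,Sa}. The second is stated in \cite[Section~1.3]{CGSS}. For $\rho\le1$ let
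$$\tau_F(\rho)=\lim_{n\to\infty}n^{-f}\min\Big\{\#F(H):v(H)=n,\ e(H)\ge\rho\binom n2\Big\},$$
and let $\tau_F(\rho)=\tau_F(1)$ for $\rho>1$.

\begin{theorem}[\cite{CG,CGSS,Sa}]\label{thm:known}
For every $\beta>0$ there is $\beta'>0$ such that if $\Lambda\to\infty$, then whp the following hold for all $H\subseteq G$.
\begin{enumerate}[(a)]
\item If $e(H)\ge(\theta-\beta')p\binom n2$ and $\#F(H)\le\beta'n^fp^\ell$, then $H$ can be made $r$-partite by deleting at most $\beta n^2p$ edges.
\item If $F$ is strictly 2-balanced and $e(H)=\rho p\binom n2$, then $\#F(H)\ge(\tau_F(\rho)-\beta)n^fp^\ell$.
\end{enumerate}
\end{theorem}

A triple $(\pi,M,k)$ is \emph{admissible} if $k$ is an integer with $1\le k\le\beta n^2p$, the colouring $\pi$ has deficit at most $k$, and $M$ is a set of at most $k$ pairs. By \eqref{eq:cut}, the classes of $\pi$ then have size $(1/r\pm2\sqrt\beta)n$. Let $\Gamma$ be the $r$-partite graph formed by the edges of $G\setminus M$ that $\pi$ cuts. We make three definitions relative to such a triple.
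\begin{itemize}
\item A vertex is \emph{lopsided} if it has fewer than $(1-\gamma)np/r$ neighbours in $G$ in some class $V_i$.
\item A monochromatic pair $xy$ is \emph{poor} if $\#F(\Gamma+xy)<(1-\eps)\alpha n^{f-2}p^{\ell-1}$.
\item A vertex $x$ is \emph{poor} if there are sets $N_i\subseteq N_G(x)\cap V_i$ of sizes $\xi_inp\ge\gamma np$, for $i\in[r]$, with the following property. The graph obtained from $\Gamma$ by changing the neighbourhood of $x$ to $\bigcup_iN_i$ has fewer than $(1-\gamma)P(\xi)n^{f-1}p^\ell$ copies of $F$.
\end{itemize}
The next three lemmas are proved in Section~\ref{sec:tech}.

\begin{lemma}\label{lem:lopsided}
Whp every admissible triple has at most $\gamma k/(np)$ lopsided vertices.
\end{lemma}

\begin{lemma}\label{lem:pairs}
Whp, for every admissible triple, every graph of poor pairs with maximum degree at most $\eta np$ has fewer than $\eps k$ edges.
\end{lemma}

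\begin{lemma}\label{lem:vertices}
Whp every admissible triple has at most $\gamma k/(np)$ poor vertices.
\end{lemma}

For maximum cuts, Lemma~\ref{lem:lopsided} is due to \cite{HSZ}. We also need some elementary facts about $P$ and $\psi$.

\begin{lemma}\label{lem:psi}
There is $c_0=c_0(F)>0$ such that the following hold for all $\xi\in[0,1/r]^r$ and $y,z>0$.
\begin{enumerate}[(a)]
\item $P(\xi)=O(\min\xi)$, $g(\xi)\le\min\xi$ and $P(\xi)\ge c_0(\min\xi+2g(\xi))$.
\item If $g(\xi)>0$, then $P(\xi)\ge(1-r\min\xi)^f\alpha g(\xi)$.
\item $\psi(z)\le\psi(z+y)\le\psi(z)+\alpha y$, $\psi(z)=\Theta(z)$ and $(1-O(z))\alpha z\le\psi(z)\le\alpha z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $\xi_1=\min\xi$. Every monomial of $P$ contains all $r$ variables, since otherwise $F$ would be $r$-colourable. Hence $P(\xi)=O(\xi_1)$. The vertex patterns whose monomial is linear in $\xi_1$ correspond bijectively to the edge patterns of colour 1, so
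$$P(\xi)\ge\alpha\xi_1\min_{i\ge2}(r\xi_i)^f.$$
For $i\ge2$ we have $g(\xi)\le\xi_1+\xi_i-1/r\le\xi_1$, and (b) follows. If $g(\xi)\le-1/(2r)$, then $\xi_1+2g(\xi)\le0$. Otherwise $\xi_i\ge1/(4r)$ for all $i\ge2$, so $P(\xi)\ge4^{-f}\alpha\xi_1$, while $\xi_1+2g(\xi)\le3\xi_1$. This proves (a).

In (c), the first two inequalities and $\psi(z)\le\alpha z$ follow from the definition. By (a) we have $P\ge3c_0g$, so $\psi(z)=\Omega(z)$. Finally, vectors with $g(\xi)\le0$ or $P(\xi)>\alpha z$ may be omitted from the definition of $\psi(z)$. All others have $\min\xi=O(z)$ by (a), and (b) applies to them.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formula}}
Let $1\le q\le\delta n^2p$ and $z=q/(np)$. We estimate the minimum of $\#F(H)$ over all $H\subseteq G$ with $b(G)+q$ edges. The lower bound is positive for $q=1$, so it also shows that $\ex(G,F)=b(G)$.

\begin{proof}[Proof of the lower bound]
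We may assume that $\#F(H)\le2\psi(z)n^{f-1}p^\ell\le2\alpha\delta n^fp^\ell$. Let $\pi$ be a maximum $r$-cut of $H$, let $I$ be the graph of monochromatic edges of $H$, and let $k=|I|$. Let $M$ consist of the edges of $G\setminus H$ that $\pi$ cuts. Then
\begin{equation}\label{eq:k}
k=q+|M|+\df(\pi).
\end{equation}
By Theorem~\ref{thm:known}(a), the triple $(\pi,M,k)$ is admissible. Its graph $\Gamma$ is $H\setminus I$.

Put $\kappa=k/(np)$ and $X=\{x:d_I(x)>\eta np\}$. Then $|X|\le2\kappa/\eta\le\gamma n/2$ and $\gamma|X|\le\eps\kappa$. By (G2), $2e(G[X])\le\eps k$. Define
$$y=\frac{e(I-X)}{np},\qquad \xi^x_i=\min\Big\{\frac1r,\frac{|(N_H(x)\cap V_i)\setminus X|}{np}\Big\},\qquad\Sigma=\alpha y+\sum_{x\in X}P(\xi^x).$$

Since $\pi$ is a maximum cut of $H$, we have $d_I(x)=\min_i|N_H(x)\cap V_i|$, which is at most $(1+o(1))np/r$. Therefore
\begin{equation}\label{eq:one}
\kappa\le y+\sum_{x\in X}\min\xi^x+O(\eps\kappa).
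\end{equation}

By \eqref{eq:k},
$$q\le e(I-X)+\sum_{x\in X}(d_I(x)-d_M(x))+e(G[X]).$$
Here $d_I(x)-d_M(x)$ equals $d_H(x)$ minus the number of edges of $G$ at $x$ that $\pi$ cuts. A vertex $x\in X$ that is not lopsided has $(1/r\pm\gamma)np$ neighbours in $G$ in each class. For it, this difference is at most $(g(\xi^x)+O(\gamma))np+d_{G[X]}(x)$. By Lemma~\ref{lem:lopsided} there are at most $\gamma\kappa$ lopsided vertices, and each causes an error of $O(np)$. Hence
\begin{equation}\label{eq:two}
z\le y+\sum_{x\in X}g(\xi^x)+O(\eps\kappa).
\end{equation}

Now we count copies of $F$. By Lemma~\ref{lem:pairs}, all but $\eps k$ edges $e$ of $I-X$ satisfy $\#F(\Gamma+e)\ge(1-\eps)\alpha n^{f-2}p^{\ell-1}$. Suppose that $x\in X$ is not poor and that $\min\xi^x\ge\gamma$. Taking $N_i=(N_H(x)\cap V_i)\setminus X$, we find at least $(1-\gamma)P(\xi^x)n^{f-1}p^\ell$ copies in $H$ all of whose monochromatic edges join $x$ to $[n]\setminus X$. Every copy of $F$ has a monochromatic edge, so no copy has been counted twice. There are at most $\gamma\kappa$ poor vertices by Lemma~\ref{lem:vertices}, and $P(\xi^x)=O(\gamma)$ whenever $\min\xi^x<\gamma$. Thus
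\begin{equation}\label{eq:three}
\#F(H)\ge(\Sigma-O(\eps\kappa))\,n^{f-1}p^\ell.
\end{equation}

Adding twice \eqref{eq:two} to \eqref{eq:one} and using Lemma~\ref{lem:psi}(a) gives $\kappa=O(\Sigma)$. By \eqref{eq:two} and the definition of $\psi$ we have $\psi(z)\le\Sigma+O(\eps\kappa)$. Now \eqref{eq:three} yields $\#F(H)\ge(1-O(\eps))\psi(z)n^{f-1}p^\ell$.
\end{proof}

For the upper bound we note that whp the following holds for all colourings $\pi$ and all maps $\chi:V(F)\to[r]$:
\begin{equation}\label{eq:types}
|\{\text{embeddings }\varphi:F\to G\text{ with }\pi\circ\varphi=\chi\}|=p^\ell\prod_{v\in V(F)}|V_{\chi(v)}|+o(n^fp^\ell).
\end{equation}
Indeed, by Janson's inequality \cite[Theorem~2.14]{JLR} and the first bound in \eqref{eq:sub}, a given count falls below its mean by $\zeta n^fp^\ell$ with probability $\exp(-\Omega(\zeta^2n^2p))$. This permits a union bound over all colourings. The upper estimates follow from the lower ones, because by Chebyshev's inequality the total number of embeddings is whp $(1+o(1))n^fp^\ell$.

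\begin{proof}[Proof of the upper bound]
Take a nearly optimal choice of $y,\xi^1,\dots,\xi^t$ in the definition of $\psi(z)$. Discard the vectors with $g(\xi^j)\le0$. Then discard those with $\min\xi^j\le\eps$, adding $g(\xi^j)$ to $y$ each time. By Lemma~\ref{lem:psi}, the resulting choice satisfies
$$y+\sum_jg(\xi^j)\ge z,\qquad\alpha y+\sum_jP(\xi^j)\le(1+O(\eps))\psi(z),\qquad t=O(z/\eps).$$
Let $m=q$ if $t=0$, and $m=\lceil(y+\eps z)np\rceil$ otherwise. In the second case $z=\Omega(\eps)$. So in both cases $m\le(y+2\eps z)np$.

Let $\pi$ be a maximum cut of $G$. By Lemma~\ref{lem:lopsided} with $k=1$, it has no lopsided vertex. Choose distinct vertices $x_1,\dots,x_t$ uniformly at random, and let $X$ be their set. For all $i$ and $j$, choose a uniformly random set of $\lfloor(1-\gamma)\xi^j_inp\rfloor$ neighbours of $x_j$ in $V_i$. Let $H$ consist of
\begin{itemize}
\item the edges of $G-X$ that $\pi$ cuts,
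\item a uniformly random set of $m$ monochromatic edges of $G-X$, and
\item the edges from each $x_j$ to its chosen neighbours outside $X$.
\end{itemize}
By (G1) and (G2), every outcome has
$$e(H)\ge b(G)+m+\sum_j(g(\xi^j)-O(\gamma))np\ge b(G)+q.$$

Given $X$, each monochromatic edge of $G-X$ is chosen with probability at most $\rho=(1+O(\eps))2rm/(n^2p)$. Call the $m$ chosen edges and the vertices of $X$ \emph{special}. Every copy of $F$ in $H$ contains a special element. We compute expectations using \eqref{eq:types}.

The graph $G$ has $(1+o(1))\alpha n^fp^\ell/(2r)$ copies of $F$ with exactly one monochromatic edge. So the expected number of copies in $H$ whose only special element is an edge is at most $(1+O(\eps))\alpha mn^{f-2}p^{\ell-1}$.

For a vertex pattern $(w,\chi)$, there are $(1+o(1))r^{1-f}n^fp^\ell$ embeddings $\varphi:F\to G$ with $\pi\circ\varphi=\chi$ on $F-w$. Each maps $w$ to $x_j$ and lies in $H$ with probability at most $n^{-1}\prod_{u\in N_F(w)}r\xi^j_{\chi(u)}$. So the copies whose only special element is $x_j$ contribute at most $(1+o(1))P(\xi^j)n^{f-1}p^\ell$.

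The copies with at least two special elements contribute
$$O((\rho+t/n)^2n^fp^\ell)=O(\delta\eps^{-2}zn^{f-1}p^\ell).$$
Hence some outcome has $\#F(H)\le(1+O(\eps))\psi(z)n^{f-1}p^\ell$. Deleting any surplus edges completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transfer} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Theorem~\ref{thm:formula} with $p=1$ gives $h_F(n,x)=(1\pm\eps)\psi(x/n)n^{f-1}$ for large $n$ and all integers $1\le x\le\delta n^2$. By Lemma~\ref{lem:psi}(c), this extends with error $2\eps$ to real $x\in[1,\delta n^2/2]$: use $\psi(z)=(1-O(z))\alpha z$ for $x\le\sqrt n$, and the Lipschitz bound for larger $x$. Taking $x=q/p$ and comparing with Theorem~\ref{thm:formula} proves the first assertion, with $\delta/2$ in place of $\delta$.

Now let $F$ be strictly 2-balanced and $q\ge\delta n^2p/2$. Put $\rho=\theta+2q/(n^2p)$. One edge lies in $O(n^{f-2})$ copies of $F$, so $\tau_F$ is Lipschitz and the limit defining it is uniform. Thus $h_F(n,q/p)=(\tau_F(\rho)+o(1))n^f$, where $\tau_F(\rho)\ge\tau_F(\theta+\delta)>0$.

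Theorem~\ref{thm:known}(b) gives $h_F(G,q)\ge(\tau_F(\rho)-o(1))n^fp^\ell$. For the reverse inequality, fix a fine finite net of densities in $[\theta,1]$ that includes 1. For each of them take an $n$-vertex graph of that density with the fewest copies of $F$, and intersect it with $G$. By Chebyshev's inequality, whp this multiplies its number of edges by $p$ and its number of copies by $p^\ell$, up to errors $o(n^2p)$ and $o(n^fp^\ell)$. The assertion follows from the continuity of $\tau_F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Here $\alpha=r^{1-r}$ and $P(\xi)=\prod_i\xi_i\ge r^{-r}(1-\sum_i(1-r\xi_i))=\alpha g(\xi)$. Hence $\psi(z)=\alpha z$.

(b) Apply the proof of the lower bound to an extremal $H$, with $\eps$ small in terms of $q$. By \eqref{eq:three} and the upper bound, $\kappa=O(\Sigma)=O(z)$. So $k=O(q)$, which gives $X=\emptyset$ and $\Sigma=\alpha\kappa$. Using \eqref{eq:three} again, we get $k\le(1+O(\eps))q<q+1$. By \eqref{eq:k}, $M=\emptyset$ and $\df(\pi)=0$.

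(c) Let $H\subseteq G$ have $b(G)+q'$ edges, where $n\ll q'\ll n^2p$. By (a), it has $N\ge(1/2-o(1))q'np^2$ triangles. Apply convexity to the numbers of triangles at the vertices, and use (G1) to subtract the pairs of triangles that share an edge. This gives
$$\#B(H)\ge n\binom{3N/n}2-O(Nnp^2)\ge(9/8-o(1))\,q'^2np^4.$$
Taking $q'=\lceil\sqrt{qn}\rceil$ shows that $\ex(G,B)=b(G)+o(q)$, and the lower bound follows.

For the upper bound, add $(1+o(1))q$ random monochromatic edges of $G$ to a maximum cut. Each is chosen with probability $\rho=(4+o(1))q/(n^2p)=o(1)$. The first bound in \eqref{eq:sub} holds for all subgraphs of $B$ with an edge, so \eqref{eq:types} also holds for $B$. Thus $G$ has $(9/16+o(1))n^5p^6/8$ bowties with exactly two monochromatic edges, and its other $O(n^5p^6)$ bowties have more. The expected number of bowties is therefore at most $(9/128+o(1))\rho^2n^5p^6=(9/8+o(1))q^2np^4$.
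\end{proof}

\section{Proof of technical lemmas}\label{sec:tech}

All three lemmas follow from one counting statement. If $p\le1-1/\log n$, call a graph on $[n]$ \emph{tame} if it satisfies the conclusion of Theorem~\ref{thm:containers}. For larger $p$ call every graph tame. Thus $G$ is tame whp.

An \emph{item} $A$ consists of a set $E_A$ of pairs and a partial colouring $\chi_A$ of $[n]$. It \emph{lies in} a graph that contains $E_A$, and it \emph{agrees} with a colouring that extends $\chi_A$. A \emph{test family} is a non-empty finite multiset $\cF$ of items with two properties:
\begin{itemize}
\item all sets $E_A$ have the same size $m\in[\ell]$;
\item each vertex is coloured by at most $2f|\cF|/n$ of the maps $\chi_A$.
\end{itemize}
Put
$$\mu=|\cF|p^m,\qquad\Delta=\sum_{E_A\cap E_{A'}\ne\emptyset}p^{|E_A\cup E_{A'}|},\qquad\Phi=\mu^2/\Delta,$$
where the sum is over ordered pairs of items, including $A=A'$.

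\begin{lemma}\label{lem:count}
For every $\zeta\in(0,1)$ there is $c=c(F,\zeta)>0$ such that the following holds for large $n$. Let $\cF$ be a test family, let $\sigma\in[0,1]$, and let $s$ be an integer with $c^{-1}\log n\le s\le c\Phi$. Then with probability at most $e^{-cs}$, the graph $G$ is tame and there are a colouring $\pi$ and a set $M$ of at most $s$ pairs such that
\begin{enumerate}[(i)]
\item $\pi$ has deficit at most $s\log n$ and agrees with at least $\sigma|\cF|$ items, and
\item fewer than $(\sigma-\zeta)\mu$ items agree with $\pi$ and lie in $G\setminus M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the event that one can delete at most $(\ell+1)s$ edges from $G$ so that fewer than $(1-\zeta/4)\mu$ items remain. We bound its probability by a standard thinning argument. Delete every edge independently with probability $\nu=\zeta/(8\ell)$. The result is distributed as $G(n,(1-\nu)p)$ and contains at least $(1-\zeta/8)\mu$ items in expectation. Janson's inequality \cite[Theorem~2.14]{JLR} gives
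$$\nu^{(\ell+1)s}\Pr(\mathcal E)\le\exp(-\zeta^2\Phi/128).$$
So $\Pr(\mathcal E)\le e^{-s}$ if $c$ is small.

Suppose that $\mathcal E$ fails and that $\pi$ and $M$ satisfy (i) and (ii). After deleting $M$ and any further $\ell s$ edges, at least $(1-\sigma+3\zeta/4)\mu$ items that disagree with $\pi$ remain. If $p>1-1/\log n$, then $\mu=(1-o(1))|\cF|$ and this contradicts (i). So assume that $p\le1-1/\log n$.

For a sequence $\cS$ of $s$ items with pairwise disjoint edge sets, let $E_{\cS}$ be the union of these sets. Call $\cS$ \emph{biased} for a graph $G'$ if $G'$ is tame and some colouring that satisfies (i) in $G'$ disagrees with every item of $\cS$. Let $Z$ count the sequences that are biased for $G$ and have $E_{\cS}\subseteq G$. Choosing items one at a time, we see that if the event of the lemma holds and $\mathcal E$ fails, then
\begin{equation}\label{eq:Z}
Z\ge((1-\sigma+3\zeta/4)\mu)^s.
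\end{equation}

Conditioned on $E_{\cS}\subseteq G$, the graph $G$ has the distribution of $G\cup E_{\cS}$. Hence
$$\E Z=p^{ms}\,\E\,|\{\cS:\cS\text{ is biased for }G\cup E_{\cS}\}|.$$
Fix $G$ and suppose that the last set contains a sequence $\cS_0$. Then $G_0=G\cup E_{\cS_0}$ is tame. Every graph $G\cup E_{\cS}$ differs from $G_0$ in at most $2\ell s$ pairs, and changing one pair changes any deficit by at most 1. So a colouring that satisfies (i) in any of these graphs has deficit at most $s\log n+2\ell s$ in $G_0$. It therefore extends a member of a single list of $n^re^{o(s)}$ containers.

Consider a container in this list with an extension $\pi_0$ that agrees with at least $\sigma|\cF|$ items. An item that disagrees with some extension of the container must disagree with $\pi_0$ or colour one of the $o(n)$ uncoloured vertices. There are at most $(1-\sigma+\zeta/4)|\cF|$ such items. Consequently
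$$\E Z\le n^re^{o(s)}((1-\sigma+\zeta/4)\mu)^s.$$
By Markov's inequality, \eqref{eq:Z} has probability at most $n^re^{o(s)}(1-\zeta/4)^s$. Since $n^r\le e^{rcs}$, the lemma follows when $c$ is small enough.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lopsided}]
Suppose that an admissible triple has more lopsided vertices than claimed. Take a set $S$ of $t=\lfloor\gamma k/(np)\rfloor+1\le\beta n$ of them, and for each $x\in S$ a colour $i(x)$ in which it has too few neighbours.

For $x\in S$ and $y\notin S$, form an item with the single pair $xy$ whose partial colouring gives $y$ the colour $i(x)$. This is a test family with $\Phi=\mu=t(n-t)p$. Put $\sigma=(1-\gamma/4)/r$, $\zeta=\gamma/(4r)$ and $s=\lfloor c\mu\rfloor$, where $c=c(F,\zeta)$. The class sizes of $\pi$ and the bound $k\le tnp/\gamma\le s\log n$ show that (i) holds. Fewer than $t(1-\gamma)np/r\le(\sigma-\zeta)\mu$ items agree with $\pi$ and lie in $G$. So (ii) holds with $M=\emptyset$.

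For each $t$ there are at most $(rn)^t$ such families. By Lemma~\ref{lem:count}, the probability that $G$ is tame and the lemma fails is at most $\sum_{t\ge1}(rn)^t\exp(-\Omega_\gamma(tnp))=o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
Suppose that some graph of poor pairs has maximum degree at most $\eta np$ and at least $\eps k$ edges. By Vizing's theorem it splits into $\lfloor2\eta np\rfloor$ matchings. Keeping the $\lfloor np/L\rfloor$ largest and discarding surplus edges, we obtain a graph $Q$ of poor pairs with maximum degree at most $np/L$ and with exactly
$$t=\Big\lceil\frac{\eps k}{4\eta L}\Big\rceil$$
edges. Note that $tL\le n^2p$.

Let $xy\in Q$ with $x<y$. Every embedding $\varphi:F\to\Gamma+xy$ determines an edge pattern $(u,w,\chi)$ of colour $\pi(x)$, through $\varphi(u)=x$, $\varphi(w)=y$ and $\chi=\pi\circ\varphi$. As $xy$ is poor, some such pattern arises from fewer than $(1-\eps)(n/r)^{f-2}p^{\ell-1}$ embeddings. Fix one for each edge of $Q$.

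For each $xy\in Q$ and each injection $\varphi:V(F)\to[n]$ with $\varphi(u)=x$ and $\varphi(w)=y$, form an item with \emph{root} $xy$. Its edge set is the image of $F-uw$, and it gives $\varphi(v)$ the colour $\chi(v)$ for all $v\ne u,w$. This is a test family with $\mu=(1+o(1))tn^{f-2}p^{\ell-1}$.

To bound $\Delta$, fix an item $A$ and a non-empty subset of $E_A$, viewed as a graph $J$ without isolated vertices. Consider the items $A'$ with $E_A\cap E_{A'}=J$ whose root has $j$ ends in $V(J)$. For $j=0,1,2$ there are at most $t$, $O(np/L)$ and $O(1)$ choices for the root, respectively. There are then $O(n^{f-2-v(J)+j})$ choices for $A'$. The three cases contribute to $\Delta/\mu^2$ terms of order at most
$$\frac1{n^{v(J)}p^{e(J)}},\qquad\frac{n^2p}{tL\,n^{v(J)}p^{e(J)}},\qquad\frac{n^2p}{t\,n^{v(J)}p^{e(J)+1}}.$$
When $j=2$, the graph $J$ together with the root of $A'$ is isomorphic to a subgraph of $F$ with at least three vertices. So by \eqref{eq:sub} each term is at most $1/(tL)$. Thus $\Phi\ge c_1tL$ for some $c_1=c_1(F)>0$.

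Put $\sigma=(1-\eps/4)r^{2-f}$, $\zeta=\eps r^{2-f}/2$ and $s=\lfloor cc_1tL\rfloor$, where $c=c(F,\zeta)$. Since $tL\ge\eps k/(4\eta)$ and $\eta\ll\eps$, we have $s\ge k$. Therefore $\pi$ and $M$ satisfy (i) and (ii).

For each $t$ there are at most $n^{3t}$ choices of $Q$ and the patterns. As $C$ is large, $cs\ge4t\log n$. By Lemma~\ref{lem:count}, the probability that $G$ is tame and the lemma fails is at most $\sum_{t\ge1}n^{-t}=o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vertices}]
Let $x$ be poor, with witnessing sets $N_1(x),\dots,N_r(x)$ and their union $N(x)$. Let $(w,\chi)$ be a vertex pattern and $d=d_F(w)$. Form an item with \emph{centre} $x$ from each injection $\varphi:V(F)\to[n]$ such that $\varphi(w)=x$ and $\varphi(u)\in N_{\chi(u)}(x)$ for all $u\in N_F(w)$. Its edge set is the image of $F-w$. It gives $\varphi(v)$ the colour $\chi(v)$ for all $v\notin N_F(w)\cup\{w\}$. The number of these items times $p^{\ell-d}$ is
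$$\mu_x=(1+o(1))\,n^{f-1-d}p^{\ell-d}\prod_{u\in N_F(w)}|N_{\chi(u)}(x)|.$$
Since $x$ is poor, there is a pattern for which fewer than $(1-\gamma+o(1))r^{d+1-f}\mu_x$ of these items agree with $\pi$ and lie in $G\setminus M$.

Suppose that more than $\gamma k/(np)$ vertices are poor. There are $O(1)$ patterns and $L\to\infty$. So we can find a set $S$ of
$$t=\Big\lceil\frac k{\sqrt\beta\,npL}\Big\rceil$$
poor vertices that share such a pattern. Note that $tnpL\le n^2p$. Their items form a test family with $\mu=\Omega_\gamma(tn^{f-1}p^\ell)$. For $x,x'\in S$ put $\omega_{xx'}=|N(x)\cap N(x')|/(np^2)$. By (G1) and (G3),
\begin{equation}\label{eq:system}
\omega_{xx}\le\frac2p,\qquad\omega_{xx'}\le2+\frac{3\log n}{np^2}\quad(x\ne x'),\qquad\sum_{x,x'\in S}\omega_{xx'}\le2t^2+\frac{t\log^2n}p.
\end{equation}

We claim that $\Phi\ge c_2tnpL$ for some $c_2=c_2(F,\gamma)>0$. Consider pairs of items with centres $x$ and $x'$ whose common edges form a graph $J$ with $v$ vertices and $e\ge1$ edges. Suppose that $a$ vertices of $J$ are images of neighbours of $w$ in both items. The number of such pairs is
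$$O\big((\omega_{xx'}np^2)^a\,(np)^{2d-2a}\,n^{2(f-1)-v-2d+a}\big),$$
and each contributes $p^{2(\ell-d)-e}$ to $\Delta$. Their total contribution is $O((n^{f-1}p^\ell)^2\omega_{xx'}^a/(n^vp^e))$. So the claim will follow from
\begin{equation}\label{eq:goal}
\sum_{x,x'\in S}\frac{\omega_{xx'}^a}{n^vp^e}=O\Big(\frac t{npL}\Big).
\end{equation}

Apply \eqref{eq:sub} to $J$, and to $J$ with a new vertex joined to those $a$ vertices. This gives $n^vp^e\ge n^2p$ and $n^vp^{e+a}\ge npL$. The first bound proves \eqref{eq:goal} when $a=0$, and the second handles the terms with $x=x'$. For $a\ge2$ we also have
$$\Big(\frac{\log n}{np^2}\Big)^{a-1}\frac1{n^vp^e}\le\frac1{n^2p}\cdot\frac{\log n}L\Big(\frac{\log n}{np}\Big)^{a-2}\le\frac1{n^2p}.$$
Hence $\omega_{xx'}^{a-1}/(n^vp^e)=O(1/(n^2p))$ whenever $a\ge1$ and $x\ne x'$. By \eqref{eq:system}, the remaining terms in \eqref{eq:goal} add up to
$$O\Big(\frac{t^2}{n^2p}+\frac{t\log^2n}{(np)^2}\Big)=O\Big(\frac t{npL}\Big).$$
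This proves the claim.

Put $\sigma=(1-\gamma/4)r^{d+1-f}$, $\zeta=\gamma r^{d+1-f}/2$ and $s=\lfloor cc_2tnpL\rfloor$, where $c=c(F,\zeta)$. Since $tnpL\ge k/\sqrt\beta$ and $\beta\ll\gamma$, we have $s\ge k$. So $\pi$ and $M$ satisfy (i) and (ii).

The test family depends only on the pattern, the set $S$ and the sets $N_i(x)$. Our bound on $\Phi$ used only $tnpL\le n^2p$, the bounds $|N_i(x)|\ge\gamma np$ and \eqref{eq:system}. For each $t$ there are at most $n^{3tnp}$ choices satisfying these conditions, because $|N(x)|\le2np$. As $C$ is large, $cs\ge4tnp\log n$. By Lemma~\ref{lem:count}, the probability that $G$ is tame and the lemma fails is at most $\sum_{t\ge1}n^{-tnp}=o(1)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For cliques, Theorem~\ref{thm:transfer} together with \cite{LS,Re} gives explicit asymptotics of $h_F(G,q)$ for every $q$. For other strictly 2-balanced colour-critical graphs and $q=\Omega(n^2p)$, it only reduces the random problem to the dense one, which we have not addressed. If $F$ is not strictly 2-balanced, we do not claim that the logarithmic factor in the condition $\Lambda\ge C\log n$ is needed.

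For graphs that are not colour-critical we have proved only Corollary~\ref{cor}(c). The formula of Kang, Makai and Pikhurko for $q=O(n)$ reflects the fact that the degrees inside the parts are integers. In $G(n,p)$ this effect should still occur at $q=\Theta(n)$, rather than at $q=\Theta(np)$. The natural comparison for the bowtie is therefore with $p^4h_B(n,q)$ rather than $p^6h_B(n,q/p)$, although the two agree asymptotically when $n\ll q\ll n^2p$. We leave open the question of how small $q$ can be while $h_B(G,q)=(1+o(1))p^4h_B(n,q)$ still holds.

\end{document}
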